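\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{{\bf Limit Distributions of Directed Continuous Time Random Walks without Regular Variation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A directed continuous time random walk $x(t)$ is considered, in which the jump length may depend in any way on the preceding waiting time. We determine consequences of the convergence in distribution of $x(t)/b(t)$ when nothing is assumed about the normalization $b$. A transition occurs at the waiting time exponent $1/2$. Above it, $b$ must agree with a regularly varying function up to a bounded factor, and the exponents are determined by the limit distribution. Below it, we construct walks which have a limit distribution but no scaling exponent. For every exponent in $(0,1)$ we also construct a walk with a log-periodic waiting time tail which converges along all times. The limit distributions and evolving equations of these walks are derived.
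\end{abstract}

\section*{1. Introduction}

Continuous time random walks (CTRWs) go back to Montroll and Weiss [1] and are a standard model of anomalous transport (see the reviews [2, 3]).

A directed CTRW is built from independent copies $(T_n,X_n)$ of a pair $(T,X)$, where $T>0$ is a waiting time and $X\ge0$ is the jump that follows it. We assume $\PP(X>0)>0$. With $t_n=T_1+\cdots+T_n$, $x_n=X_1+\cdots+X_n$ and $t_0=x_0=0$, the position is $x(t)=x_n$ for $t_n\le t<t_{n+1}$. The joint probability density function (PDF) is written $\phi(x,t)=\varphi(t)\lambda(x|t)$, and $\omega(t)=\PP(T>t)$. Densities may be generalized functions, so every law is allowed. The walk has a \emph{limit distribution} if, for some function $b>0$,
\begin{equation}\label{lim}
x(t)/b(t)\Rightarrow Y\quad(t\to\infty),\qquad \PP(0\le Y<\infty)=1,\quad \PP(Y>0)>0 .
\end{equation}

Shi, Yu, Mao and Xiao [4] treated $\lambda(x|t)=\delta(x-t)$ with $b(t)=t$. They found $Y=1$ for a finite mean waiting time. For a power tail of exponent $\beta<1$ they found the Beta$(\beta,1-\beta)$ law, governed by the operator $(\partial_t+\partial_x)^\beta$. This law is the generalized arcsine law of Dynkin and Lamperti [5, Section 8.6]. General couplings were treated by Becker-Kern, Meerschaert and Scheffler [6] and in [7, 8]; see [9] for a recent account. The scaling limits there are obtained from joint regular variation of $(T,X)$. In the classical special cases regular variation is also necessary for a nondegenerate limit. This is the Dynkin--Lamperti theorem for $X=T$ and $b(t)=t$, and the Darling--Kac theorem [10] for $X=1$ and arbitrary $b$. Kevei [11] recently proved a further converse of this kind for the renewal function. For log-periodic tails and $X=1$, Kevei and Terhesiu [12] obtained limits along subsequences only.

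In this work the waiting time, the coupling and the normalization in (\ref{lim}) are all arbitrary. We find that regular variation is not necessary, and that what remains of it depends on the exponent.
\begin{itemize}
\item If $\E T^p<\infty$ for some $p>1/2$, then (\ref{lim}) forces $b(t)\asymp t^\gamma\ell(t)$ with $\ell$ slowly varying. Regular variation itself follows from a condition on the zeros of the Mellin transform of $Y$ (Theorems 2 and 3).
\item For every $p<1/2$ there is a walk with $\E T^p<\infty$ which satisfies (\ref{lim}), although neither $\log\omega(t)/\log t$ nor $\log b(t)/\log t$ converges (Theorem 1(i)).
\item For every $\beta\in(0,1)$ there is a walk which satisfies (\ref{lim}) and has a log-periodic tail of order $t^{-\beta}$. So the bounded factor above cannot be removed (Theorem 1(ii)).
\end{itemize}
We also prove a converse to the result of [4]: for $\beta>1/2$, a Beta$(\beta,1-\beta)$ limit of any directed walk forces the operator $(\partial_t+\partial_x)^\beta$.

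Section 2 collects the transform identities and defines the exponents. Section 3 constructs the new models. Section 4 derives their limit distributions and evolving equations, and then treats arbitrary walks. Section 5 concludes.

\section*{2. The coupled directed continuous time random walk}

Put $R(k,t)=\E e^{-kx(t)}$, $\Phi(k,s)=1-\E e^{-kX-sT}$, $\Phi_T(s)=\Phi(0,s)$ and $\Phi_X(k)=\Phi(k,0)$. The Montroll--Weiss relation [2, 4] and the elementary bounds on $\Phi$ are
\begin{equation}\label{MW}
\int_0^\infty e^{-st}R(k,t)\,dt=\frac{\Phi_T(s)}{s\,\Phi(k,s)},\qquad
\max(\Phi_X,\Phi_T)\le\Phi\le\Phi_X+\Phi_T .
\end{equation}

\begin{lemma}
For $k,\tau>0$ and $t\ge0$,
\begin{gather}
0\le R(k,t)-R(k,t+\tau)\le e\,\Phi_X(k)/\Phi_T(1/\tau),\label{inc}\\
\frac{\omega(\tau)}{2\Phi(k,1/\tau)}\le R(k,\tau)\le\frac{2\Phi_T(1/\tau)}{\Phi_X(k)} .\label{two}
\end{gather}
\end{lemma}

\begin{proof}
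The measure $U(A)=\sum_{n\ge0}\E[e^{-kx_n};t_n\in A]$ has Laplace transform $1/\Phi(k,s)$. Restarting the walk at its first epoch in an interval $A$ of length $\tau$ gives $U(A)\le U[0,\tau]$. Hence $1-e^{-1}\le\Phi(k,1/\tau)U[0,\tau]\le e$. The difference in (\ref{inc}) equals $\E[(1-e^{-kX})U(t-T,t+\tau-T]]$, which proves (\ref{inc}). The lower bound in (\ref{two}) follows from $R(k,\tau)=\int_{[0,\tau]}\omega(\tau-y)U(dy)\ge\omega(\tau)U[0,\tau]$. The upper bound follows from (\ref{MW}) at $s=1/\tau$, since $R$ decreases in $t$.
\end{proof}

We use the continuity theorem in the following form. If nonnegative nonincreasing functions have Laplace transforms converging to $d+\int_0^\infty e^{-ut}h(t)dt$, then they converge to $h$ at its continuity points in $(0,\infty)$.

To define exponents without assuming a power tail, let $\F$ be the set of all limits $f(u)=\lim\Phi_T(us_n)/\Phi_T(s_n)$ with $s_n\to0$. By concavity, every sequence has a subsequence along which such a limit exists. The set $\F$ is compact for pointwise convergence and is invariant under $f\mapsto f(v\,\cdot)/f(v)$. Since $\Phi_T(s)/s$ is the Laplace transform of $\omega$, each $f\in\F$ has the form
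\begin{equation}\label{fh}
\frac{f(u)}u=d+\int_0^\infty e^{-ut}h(t)\,dt,\qquad h(t)=\lim\frac{\omega(t/s_n)}{\Phi_T(s_n)},\qquad h(t)\le e f(1/t).
\end{equation}
Here $h$ is nonincreasing and the limit holds at its continuity points.

The functions $f^*(u)=\max_{\F}f(u)$ and $f_*(u)=\min_{\F}f(u)$ are submultiplicative and supermultiplicative, respectively. Thus the \emph{upper and lower (Matuszewska) indices} [5, Chapter 2]
\[
\beta^*=\lim_{u\to\infty}\frac{\log f^*(u)}{\log u},\qquad \beta_*=\lim_{u\to\infty}\frac{\log f_*(u)}{\log u}
\]
exist, $0\le\beta_*\le\beta^*\le1$, and $f_*(u)\le u^{\beta_*}\le u^{\beta^*}\le f^*(u)$ for $u\ge1$. For a regularly varying tail of exponent $\beta<1$ both indices equal $\beta$. If $\E T^p<\infty$ with $p\le1$, then $\Phi_T(s)=O(s^p)$, so $\beta^*\ge p$.

\section*{3. A coupled directed CTRW model}

In [4] the coupling is chosen first and the distribution is computed from it. Here we prescribe a distribution of fixed shape and varying width, and solve (\ref{MW}) for the coupling. The main task is to show that the solution is nonnegative.

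Fix $0<\beta<\alpha<1$ with $\alpha+\beta\ne1$, and put $\theta=\beta/\alpha$ and $\kappa=1/\Gamma(1-\beta)$. The reference shape is the generalized Mittag-Leffler function
\[
\Lambda_0(y)=\frac1{2\pi i}\int_{\re z=\theta/2}M_0(z)y^{-z}dz,\qquad M_0(z)=\frac{\Gamma(z)\Gamma(\theta-z)}{\Gamma(\theta)\Gamma(1-\alpha z)} .
\]
By Stirling's formula, $M_0(z)=O(|\im z|^Ce^{-\pi(1-\alpha/2)|\im z|})$ at infinity in vertical strips. So $\Lambda_0$ is analytic in a sector wider than $|\arg y|\le\pi/2$. Put $D_0(y)=\kappa y^{-\theta}-\Lambda_0(y)$. Shifting the contour and using Cauchy's estimate gives, for all $y$ with $|\arg y|\le\pi/2$,
\begin{equation}\label{L0}
|\Lambda_0(y)-1|+|y\Lambda_0'(y)|\le C|y|,\qquad |D_0(y)|+|yD_0'(y)|\le C|y|^{-\theta-1}.
\end{equation}
The same representation gives
\begin{equation}\label{base}
\int_0^\infty e^{-st}\Lambda_0(wt^\alpha)dt=\frac{s^{\beta-1}}{(s^\alpha+w)^\theta},\qquad
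\int_0^\infty D_0(y)y^{z-1}dy=-M_0(z)\quad(\theta<\re z<\theta+1).
\end{equation}

Call a pair of functions $(\Lambda,c)$ \emph{$\varepsilon$-admissible} if it has the following properties, where $D(y)=\kappa y^{-\theta}-\Lambda(y)$.
\begin{itemize}
\item[(A1)] $\Lambda$ is analytic for $\re y>0$, real on $(0,\infty)$, and $|\Lambda(y)-\Lambda_0(y)|\le\varepsilon\min(|y|,|y|^{-\theta-1})$.
\item[(A2)] $c$ is analytic and zero-free for $|\arg t|<\pi$, positive on $(0,\infty)$, and $|tc'(t)/c(t)-\alpha|\le\varepsilon$.
\item[(A3)] If $\alpha+\beta>1$, then $\int_0^\infty D(wc(t))dt=0$ for all $w>0$.
\end{itemize}
The reference pair $(\Lambda_0,t^\alpha)$ satisfies (A3). Indeed, in that case $1/\alpha\in(\theta,\theta+1)$ and $M_0(1/\alpha)=0$. For an admissible pair define $h=\kappa c^{-\theta}$, its Laplace transform $\tilde h$, $f(s)=s\tilde h(s)$, and
\[
G(w,s)=\int_0^\infty e^{-st}\Lambda(wc(t))dt,\qquad \Psi(w,s)=\frac{\tilde h(s)}{G(w,s)} .
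\]
Quantities of the reference pair carry the subscript $0$. Thus $\tilde h_0=s^{\beta-1}$ and $\Psi_0=(s^\alpha+w)^\theta$.

\begin{lemma}
There are $a\in(0,1)$ and $\varepsilon>0$, depending only on $\alpha$ and $\beta$, with the following property. For each $\varepsilon$-admissible pair there is a function $\nu\ge0$ such that
\begin{equation}\label{levy}
\Psi(k^a,s)=\int_0^\infty\!\!\int_0^\infty(1-e^{-kx-st})\nu(x,t)\,dx\,dt,\qquad \int_0^\infty\nu(x,t)\,dx=-h'(t).
\end{equation}
Moreover $\Psi(w,0+)=w^\theta$, and $\Psi(w,1)-f(1)=O(w)$ as $w\downarrow0$.
\end{lemma}

\begin{proof}
\emph{Continuation and scaling.} Choose $\psi\in(\pi/2,\pi)$ and $\zeta>0$ with $\alpha\psi+3\zeta<\pi/2$. Throughout, $\varepsilon$ is small and constants depend only on $\alpha,\beta$. Continue $\tilde h$ and $G$ to $|\arg s|\le\pi$, $|\arg w|\le2\zeta$ by integrating along the ray $\arg t=-(\psi/\pi)\arg s$. On this ray $|\arg(st)|\le\pi-\psi<\pi/2$ and $|\arg(wc(t))|<\pi/2$.

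For $r>0$, the function $c_r(t)=c(t/r)/c(1/r)$ gives another admissible pair $(\Lambda,c_r)$, and
\begin{equation}\label{scal}
\Psi(w,rs)=c(1/r)^{-\theta}\,\Psi_r(wc(1/r),s).
\end{equation}
It is therefore enough to estimate $\Psi$ when $c(1)=1$ and $|s|=1$.

\emph{Comparison with $\Psi_0$.} By (A2), $|\log(c(t)/t^\alpha)|\le\varepsilon|\log t|$. Put $V=(1+|\log|t||)\max(|t|^{2\varepsilon},|t|^{-2\varepsilon})$. From (A1), and from (\ref{L0}) integrated along a segment in the variable $\log y$, we get
\begin{align*}
|\Lambda(wc(t))-\Lambda_0(wt^\alpha)|&\le C\varepsilon|w|\,|t|^\alpha V,\\
|D(wc(t))-D_0(wt^\alpha)|&\le C\varepsilon|w|^{-\theta-1}|t|^{-\alpha-\beta}V .
\end{align*}
Note that $w^{-\theta}\tilde h-G=\int e^{-st}D(wc(t))dt$. If $\alpha+\beta<1$, the second bound is integrable against $|e^{-st}|$. If $\alpha+\beta>1$, then (A3) extends to complex $w$ and to the rotated rays, because $|D(y)|\le C\min(|y|^{-\theta},|y|^{-\theta-1})$. We may then replace $e^{-st}$ by $e^{-st}-1=O(\min(1,|t|))$, and the bound is again integrable since $1<\alpha+\beta<2$. In both cases
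\[
\tilde h=\tilde h_0+O(\varepsilon),\qquad G=G_0+O(\varepsilon|w|),\qquad
w^{-\theta}\tilde h-G=w^{-\theta}\tilde h_0-G_0+O(\varepsilon|w|^{-\theta-1}).
\]
Since $\alpha\pi+2\zeta<\pi$, we have $|G_0|\asymp(1+|w|)^{-\theta}$. It follows that $|G|\asymp(1+|w|)^{-\theta}$, so $G$ has no zeros. Insert the estimates into $\Psi-f=f(1-sG)/(sG)$ and $\Psi-w^\theta=w^\theta(w^{-\theta}\tilde h-G)/G$. This yields
\begin{equation}\label{comp}
\Psi-f=\Psi_0-s^\beta+O(\varepsilon|w|)\quad(|w|\le2),\qquad \Psi=\Psi_0+O(\varepsilon|w|^{\theta-1})\quad(|w|\ge\tfrac12).
\end{equation}
The last two assertions of the lemma follow from (\ref{scal}) and (\ref{comp}).

\emph{Inversion in $k$.} Let $S(w,r)=[\Psi(w,re^{i\pi})-\Psi(w,re^{-i\pi})]/2i$. This is real for $w\ge0$. Cauchy's estimate and (\ref{comp}) give, for $|\arg w|\le\zeta$,
\[
w\,\partial_wS(w,1)=wS_0'(w)+O\big(\varepsilon|w|(1+|w|)^{\theta-2}\big),
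\]
where $S_0'(w)=\theta[(w+e^{i\pi\alpha})^{\theta-1}-(w+e^{-i\pi\alpha})^{\theta-1}]/2i$. The function $(1+w)^{2-\theta}S_0'(w)$ is continuous on the closed sector, including $0$ and $\infty$. It is strictly negative on $[0,\infty]$, with value $-\theta(1-\theta)\sin\pi\alpha$ at $\infty$. So we can choose first $a\le\zeta/\pi$ and then $\varepsilon$ such that $\re(w\,\partial_wS)<0$ for $w\ne0$, $|\arg w|\le\pi a$. By (\ref{scal}) this holds for every $r$. Integrating along an arc, we obtain
\[
\im S(ve^{i\pi a},r)=\int_0^{\pi a}\re(w\,\partial_wS)\big|_{w=ve^{i\chi}}\,d\chi<0\qquad(v>0).
\]
The function $k\mapsto S(k^a,r)$ is analytic off the negative axis, continuous up to it, and $O(|k|^{a(\theta-1)})$ at infinity. Cauchy's formula therefore gives
\[
S(k^a,r)=\int_0^\infty e^{-kx}\mu(x,r)dx,\qquad \mu(x,r)=-\frac1\pi\int_0^\infty e^{-vx}\im S(v^ae^{i\pi a},r)\,dv\ge0 .
\]

\emph{Inversion in $s$.} Fix $w>0$. By (\ref{scal}) and (\ref{comp}), $\Psi-f$ is bounded near $s=0$ and is $O(c(1/|s|)^{1-\theta})$ at infinity, so it decays like a power of $|s|$. Also $\tilde h(s)=O(|s|^{\beta-1-\varepsilon}+|s|^{\beta-1+\varepsilon})$. Cauchy's formula in the cut $s$-plane gives
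\[
\tilde h(s)=\frac1\pi\int_0^\infty\frac{S(0,r)}{r(s+r)}dr,\qquad \Psi(w,s)-f(s)=\frac1\pi\int_0^\infty\frac{S(0,r)-S(w,r)}{s+r}dr .
\]
Hence $h(t)=\pi^{-1}\int e^{-rt}S(0,r)\,dr/r$ and $\Psi=\pi^{-1}\int[S(0,r)/r-S(w,r)/(s+r)]dr$. These two identities are (\ref{levy}) with $\nu(x,t)=\pi^{-1}\int_0^\infty e^{-rt}\mu(x,r)dr$.
\end{proof}

From now on ``admissible'' refers to this $\varepsilon$. The model associated with an admissible pair is
\begin{equation}\label{model}
\varphi(t)=-\frac{h'(t)}{h(1)},\qquad \lambda(x|t)=\frac{\nu(x,t)}{-h'(t)}\qquad(t>1),
\end{equation}
with $\varphi=0$ on $(0,1]$. Its survival function is $\omega(t)=(c(1)/c(t))^\theta$ for $t\ge1$. Two choices of the pair will be used.

\medskip\noindent\textbf{Example 1 (a wandering exponent).} Let $\beta<1/2$. Exactly in this range can we take $\beta<\alpha<1-\beta$, which makes (A3) void. Take $\Lambda=\Lambda_0$, $0<\eta\le\varepsilon/3$ and
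\[
c(t)=\exp\int_0^{\log t}\big[\alpha+\eta\sin\log(v^2+16)\big]dv .
\]
For $|\im v|<\pi$ we have $\re(v^2+16)>0$, so the sine is bounded by $\cosh(\pi/2)<3$. Thus (A2) holds. As $t\to\infty$,
\begin{equation}\label{wander}
\frac{\log c(t)}{\log t}=\alpha+\frac\eta{\sqrt5}\sin(2\log\log t-\arctan2)+o(1).
\end{equation}

\noindent\textbf{Example 2 (a log-periodic tail).} Let $\beta\in(0,1)$ and $\max(\beta,1-\beta)<\alpha<1$. For a large frequency $\xi$ put $\Lambda=\Lambda_0+\Delta$, where
\[
\Delta(y)=y^{-1/\alpha}e^{-(\log y)^2}\Big[A_1\big(\cos(\xi\log y)-e^{-\xi^2/4}\big)+A_2\sin(\xi\log y)\Big].
\]
The Mellin transform of $\Delta$ vanishes at $1/\alpha$. At $1/\alpha+i\xi$ it equals
\[
\tfrac12\sqrt\pi\,\big[A_1(1-e^{-\xi^2/2})^2+iA_2(1-e^{-\xi^2})\big].
\]
Choose real $A_1,A_2$ so that this value is $-M_0(1/\alpha+i\xi)$. By (\ref{base}), the Mellin transform of $D$ then vanishes at $1/\alpha$ and at $1/\alpha\pm i\xi$. We have $A_j=O(\xi^Ce^{-\pi(1-\alpha/2)\xi})$, while the trigonometric factors are at most $e^{\pi\xi/2}$ for $\re y>0$. Since $\alpha<1$, (A1) holds for large $\xi$.

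Fix such a $\xi$ and let $c$ be the inverse of $m(y)=y^{1/\alpha}(1+\eta\cos(\xi\log y))$, with $\eta>0$ small. The function $v=\log c(t)$ solves $v=\alpha\log t-\alpha\log(1+\eta\cos\xi v)$. For $|\arg t|<\pi$ and small $\eta$, the right side is a contraction of the strip $|\im v|\le\pi$. So $v$ is analytic in $t$ with $t\,dv/dt=\alpha+O(\eta)$, which gives (A2). Finally, $\int D(wc(t))dt=\int D(wy)m'(y)dy$ is a linear combination of the three vanishing Mellin values, so (A3) holds. The function $t^{-\alpha}c(t)$ is periodic in $\log t$ and is not constant.

\section*{4. The limit distributions of coupled directed CTRW models}

\subsection*{4.1. The new models and their evolving equations}

Consider the walk (\ref{model}) and put $b(t)=c(t)^{1/a}$. By Lemma 2, as $(k,s)\to(0,0)$,
\[
0\le\Psi(k^a,s)-h(1)\Phi(k,s)\le s\int_0^1t|h'(t)|dt+e\,[\Psi(k^a,1)-f(1)]=O(s+k^a).
\]
On the other hand $\Psi(k^a,s)\ge\max(f(s),k^{a\theta})$, and $f(s)/s\to\infty$. Hence $h(1)\Phi(k,s)\sim\Psi(k^a,s)$, including the case $k=0$.

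Let $\tau_n\to\infty$. By (A2), along a subsequence $c(t\tau_n)/c(\tau_n)$ converges to a continuous function $c_\infty(t)$ with $c_\infty(1)=1$. Then (\ref{MW}) gives
\[
\int_0^\infty e^{-ut}R\Big(\frac k{b(\tau_n)},t\tau_n\Big)dt\sim\int_0^\infty e^{-ut}\Lambda\Big(k^a\frac{c(t\tau_n)}{c(\tau_n)}\Big)dt\to\int_0^\infty e^{-ut}\Lambda(k^ac_\infty(t))dt .
\]
The continuity theorem at $t=1$ yields $R(k/b(\tau_n),\tau_n)\to\Lambda(k^a)$, and this limit does not depend on the subsequence. Since $\Lambda(0+)=1$, it is the Laplace transform of a probability law. That law is nondegenerate because $\Lambda(k^a)\sim\kappa k^{-a\theta}$. Together with the two examples, this proves the first result.

\begin{theorem}
For every admissible pair, the walk (\ref{model}) satisfies (\ref{lim}) with $b=c^{1/a}$ and a nondegenerate $Y$, where $\E e^{-kY}=\Lambda(k^a)$. In particular, walks with a nondegenerate limit distribution exist in each of the following situations.
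\begin{itemize}
\item[(i)] For any $\beta\in(0,1/2)$: the ratio $-\log\omega(t)/\log t$ eventually stays in a prescribed neighbourhood of $\beta$, but neither this ratio nor $\log b(t)/\log t$ converges.
\item[(ii)] For any $\beta\in(0,1)$: the function $t^\beta\omega(t)$, $t\ge1$, is nonconstant and periodic in $\log t$, and $b$ is not regularly varying.
\end{itemize}
\end{theorem}

In neither case does $T$ belong to the domain of attraction of a stable law. In Example 1, a comparison of Mellin transforms identifies the limit as $Y=(BZ_\alpha^{-\alpha})^{1/a}Z_a$. Here the three factors are independent, $B$ is Beta$(\theta,1-\theta)$, and $\E e^{-kZ_\alpha}=e^{-k^\alpha}$. The same $Y$ arises for $c(t)=t^{\alpha'}$ whenever $|\alpha'-\alpha|\le\varepsilon$, so it does not determine the exponent.

Let $P(x,t)$ be the PDF of $b(t)Y$, extended by zero outside the positive quadrant. Its Laplace-Laplace transform is $G(k^a,s)$, and $\Psi G=\tilde h$. By (\ref{levy}), $P$ solves, in the sense of these transforms, the evolving equation
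\begin{equation}\label{evol}
\int_0^\infty\!\!\int_0^\infty\big[P(x,t)-P(x-x',t-t')\big]\nu(x',t')\,dx'dt'=\delta(x)h(t).
\end{equation}
The equation of [4] is of this form with $\nu=\beta t^{-\beta-1}\delta(x-t)/\Gamma(1-\beta)$. In Examples 1 and 2 the operator is not scale invariant, yet the solution keeps exactly the same shape at all times.

\subsection*{4.2. Necessary conditions for an arbitrary walk}

We now consider any directed walk satisfying (\ref{lim}), and put $L(y)=\E e^{-yY}$. The symbols $f$ and $h$ are again those of Section 2, while $c$, $\kappa$ and $D$ are defined afresh.

\begin{theorem}
Assume (\ref{lim}) and $\beta^*>0$. Then $\Phi_X$ is regularly varying at $0$ with an index $\rho\in(0,1]$, and $\Phi_X(1/b(t))\asymp\Phi_T(1/t)$.
\begin{itemize}
\item[(i)] If $\beta^*=1$, then $\Phi_T$ and $b$ are regularly varying with indices $1$ and $1/\rho$, and $L(y)=e^{-Cy^\rho}$.
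\item[(ii)] If $\beta^*<1$, then $L(y)\sim\kappa y^{-\rho}$ as $y\to\infty$, for some $\kappa\in(0,\infty)$. If also $\beta_*>0$, then $\omega(t)\sim\kappa\,\Phi_X(1/b(t))$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: limit triples.} Since $x(t)\to\infty$, also $b(t)\to\infty$. We may assume that $b$ is nondecreasing. Indeed, for large $t$ the solution $b_1$ of $R(1/b_1(t),t)=L(1)$ is nondecreasing, and $b_1\sim b$ because $L$ is strictly decreasing. The bound (\ref{inc}) at $t=0$ and the upper bound in (\ref{two}) give $\Phi_X(1/b(t))\asymp\Phi_T(1/t)$.

Let $s_n,k_n\to0$ with $\Phi_X(k_n)\asymp\Phi_T(s_n)$. Along a subsequence the limits
\[
f(u)=\lim\frac{\Phi_T(us_n)}{\Phi_T(s_n)},\qquad g(k)=\lim\frac{\Phi_X(kk_n)}{\Phi_T(s_n)},\qquad c(t)=\lim k_nb(t/s_n)\in[0,\infty]
\]
exist for all $u,k,t>0$. We call $(f,g,c)$ a \emph{triple}. Where $c(t)<\infty$, (\ref{lim}) gives
\begin{equation}\label{RL}
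R(kk_n,t/s_n)\to L(kc(t)).
\end{equation}

\emph{Step 2: $Y$ has no atom at $0$.} We first find an unbounded $f\in\F$ by the P\'olya peak argument [5, Section 2.5]. Fix $0<\beta''<\beta^*$. For $U>1$ take $f\in\F$ with $f(U)\ge U^{\beta^*}$, and let $v$ minimize $f(v)v^{-\beta''}$ on $[1,U]$. Then $f(v)\le U^{\beta''}$, and concavity gives $U/v\ge U^{\beta^*-\beta''}$. Moreover $f(uv)/f(v)\ge u^{\beta''}$ for $1\le u\le U/v$. Letting $U\to\infty$ produces an unbounded element of $\F$.

Complete this $f$ to a triple with $k_n=1/b(1/s_n)$, so that $c(1)=1$, and put $c(0)=0$. We call this the \emph{special triple}. By (\ref{inc}) and (\ref{RL}),
\begin{equation}\label{cont}
L(kc(t))-L(kc(t+\tau))\le e\,g(k)/f(1/\tau)\qquad(0\le t<t+\tau\le1).
\end{equation}
So $c$ is continuous on $[0,1]$. If $g$ were bounded, we could take for $t$ the last zero of $c$ and let $k\to\infty$, then $\tau\to0$. This would give $\PP(Y>0)=0$. Hence $g$ is unbounded. By (\ref{two}), $L(k)\le2/g(k)$, so $\PP(Y=0)=0$.

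Consequently (\ref{RL}) holds for every triple and every $t>0$, with $L(\infty)=0$. Put $I(k,u)=\int_0^\infty e^{-ut}L(kc(t))dt$. From (\ref{MW}),
\begin{equation}\label{key}
\frac{f(u)}{f(u)+g(k)}\le uI(k,u)\le\min\Big(1,\frac{f(u)}{g(k)}\Big).
\end{equation}
If $g$ is unbounded, then $g(k)I(k,u)\to f(u)/u$. At the continuity points of $h$ we therefore have
\begin{equation}\label{large}
g(k)L(kc(t))\to h(t)\qquad(k\to\infty).
\end{equation}

\emph{Step 3: the case $\beta^*=1$.} Some $f\in\F$ has $f(2)=2$. By (\ref{fh}), $f(u)=u$ and $h=0$. Take $k_n=1/b(1/s_n)$. For every $\eta>0$,
\[
0\le\Phi_X(k)+\Phi_T(s)-\Phi(k,s)=\E(1-e^{-kX})(1-e^{-sT})\le\omega(\eta/s)+\eta\,\Phi_X(k).
\]
Thus $\Phi(kk_n,us_n)/\Phi_T(s_n)\to u+g(k)$, and (\ref{MW}) gives $L(kc(t))=e^{-tg(k)}$. It follows that $L=e^{-g}$ and $g(kc(t))=tg(k)$. So $c$ is continuous and multiplicative. Hence $c(t)=t^{1/\rho}$ and $g(k)=Ck^\rho$, with $\rho\le1$ by concavity.

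The lower bound in (\ref{two}) with $k=y/b(t)$, $y\ge1$, gives $\limsup\omega(t)/\Phi_T(1/t)\le C'yL(y)$. Letting $y\to\infty$ shows that $h=0$ for every $f\in\F$. The preceding computation therefore applies to every sequence $s_n$. This proves the regular variation of $\Phi_T$ and $b$, and then that of $\Phi_X$.

\emph{Step 4: the case $\beta^*<1$.} Fix $\beta'\in(\beta^*,1)$. Then
\begin{equation}\label{up}
f(uv)\le Cu^{\beta'}f(v)\qquad(f\in\F,\ u\ge1,\ v>0).
\end{equation}
So in (\ref{fh}) we have $d=0$ and $\int_0^\infty h=\infty$. In particular $h>0$ everywhere. For the special triple, (\ref{large}) shows that $c>0$ on $(0,1]$ and that $L(kc(t))/L(kc(t'))\to h(t)/h(t')$ at continuity points. Since $c$ is continuous and $c(0)=0$, the ratio $L(vy)/L(y)$ has a finite positive limit for all but countably many $v\in(0,1)$. By the characterization theorem [5, Theorem 1.4.1], $L$ is regularly varying with some index $-\rho\le0$.

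Now fix $v>1$ and any $k_n\to0$ with $\Phi_X(vk_n)/\Phi_X(k_n)\to l$. For large $Q$ choose $s_n$ with $\Phi_T(s_n)=\Phi_X(k_n)/Q$, and pass to a triple. By (\ref{key}), $QI(1,1)\to1$ and $QI(v,1)\to1/l$ as $Q\to\infty$. Given $\eta>0$, choose $K$ such that $|L(vy)-v^{-\rho}L(y)|\le\eta L(y)$ for $y\ge K$. If $c(t)<K$, then (\ref{key}) with $u=1/t$ gives $f(1/t)\ge QL(K)/2$. By (\ref{up}) this forces $t\le C_KQ^{-1/\beta'}$ for large $Q$. Therefore
\[
|I(v,1)-v^{-\rho}I(1,1)|\le\eta I(1,1)+C_KQ^{-1/\beta'}.
\]
Multiply by $Q$, and let $Q\to\infty$ and then $\eta\to0$. We get $l=v^\rho$, so $\Phi_X$ is regularly varying with index $\rho\le1$. Since the special $g$ is unbounded, $\rho>0$.

From now on we choose $k_n$ by $\Phi_X(k_n)=\Phi_T(s_n)$, so that $g(k)=k^\rho$. Then (\ref{large}) shows that $0<c(t)<\infty$, that $\kappa=\lim y^\rho L(y)$ exists in $(0,\infty)$, and that
\begin{equation}\label{hc}
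h(t)=\kappa\,c(t)^{-\rho}
\end{equation}
at continuity points. If $\beta_*>0$, every $f\in\F$ is unbounded. Then (\ref{cont}), which is now valid for all $t$, makes $c$ and $h$ continuous. Taking $t=1$ in (\ref{fh}) and (\ref{hc}) gives $\omega(1/s_n)\sim\kappa\Phi_X(1/b(1/s_n))$. Every sequence has such a subsequence, so (ii) follows.
\end{proof}

\subsection*{4.3. The threshold $1/2$}

The use of limit functions and zeros of a Mellin transform below follows the method of the Drasin--Shea theorem [5, Chapter 5]. The equation here is nonlinear, and the transform is that of the unknown limit law. In case (ii) of Theorem 2 put
\[
M(z)=\int_0^\infty L(y)y^{z-1}dy=\Gamma(z)\,\E Y^{-z}\qquad(0<\re z<\rho).
\]

\begin{theorem}
Assume (\ref{lim}) and $0<\beta^*<1$. Then $M$ continues analytically to $0<\re z<2\rho$, except for a pole at $\rho$. It has a zero $\sigma\in(\rho,2\rho)$ if and only if $\beta^*>1/2$. In that case $\beta_*=\beta^*=\beta:=\rho/\sigma$, and there are slowly varying functions $\ell_1,\ell_2$ with
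\begin{equation}\label{rigid}
\omega(t)\asymp t^{-\beta}\ell_1(t),\qquad b(t)\asymp t^{1/\sigma}\ell_2(t).
\end{equation}
If moreover $\sigma$ is the only zero on the line $\re z=\sigma$, then $\omega$ and $b$ are regularly varying, and
\begin{equation}\label{joint}
\lim_{s\to0}\frac{\Phi(k/b(1/s),us)}{\Phi_T(s)}=\frac{u^{\beta-1}}{\int_0^\infty e^{-ut}L(kt^{1/\sigma})dt}\qquad(k,u>0).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: continuation.} Take any triple with $g(k)=k^\rho$. Put $N(k,u)=f(u)/(uk^\rho)-I(k,u)$. With $x=k^\rho/f(u)$, the inequalities (\ref{key}) read
\begin{equation}\label{N}
\Big(\frac1x-1\Big)_+\le uN(k,u)\le\frac1{x(1+x)} .
\end{equation}
So $J_u(z)=\int_0^\infty I(k,u)k^{z-1}dk$ continues to $0<\re z<2\rho$ with only a simple pole at $\rho$. For $\rho<\re z<2\rho$ it equals $-\int_0^\infty N(k,u)k^{z-1}dk$. For real $z=q\rho$ with $1<q<2$, integrating (\ref{N}) gives
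\begin{equation}\label{J}
\frac1{q(q-1)}\le-\frac{\rho\,u\,J_u(z)}{f(u)^q}\le\frac\pi{|\sin\pi q|}.
\end{equation}
For $0<\re z<\rho$, Fubini's theorem gives
\[
J_u(z)=M(z)W_u(z),\qquad W_u(z)=\int_0^\infty e^{-ut}c(t)^{-z}dt .
\]
By (\ref{fh}), (\ref{up}) and (\ref{hc}), $c(t)^{-\rho}\le Ct^{-\beta'}$ for $t\le1$. Thus $W_u$ converges for $0<\re z<\rho/\beta'$. The difference $W_{u,v}(z)=\int_0^\infty(e^{-ut}-e^{-vt})c(t)^{-z}dt$ is analytic in the whole strip $0<\re z<2\rho$. By uniqueness of Laplace transforms, for each $z$ there are $u,v$ with $W_{u,v}(z)\ne0$. Hence the identity
\begin{equation}\label{diff}
J_u-J_v=M\,W_{u,v}
\end{equation}
continues $M$ as claimed, and it holds throughout the strip.

\emph{Step 2: there is no real zero.} Landau's theorem [13, Theorem II.5b] says that the Laplace transform of a positive measure is singular at its real abscissa of convergence. If $M$ has no zero in $(\rho,2\rho)$, then $J_1/M$ is analytic at every point of this interval. So the integral $W_1(z)$ converges there and equals $J_1(z)/M(z)$. By (\ref{hc}) and (\ref{J}), $\int_0^\infty e^{-t}h(t)^qdt\le C_q$ for each $q\in(1,2)$, uniformly over $\F$. As $h$ is monotone, $h(t)\le C_q't^{-1/q}$ for $t\le1$. Then $f^*(u)\le C_q''u^{1/q}$ for $u\ge1$. Letting $q\uparrow2$ gives $\beta^*\le1/2$.

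\emph{Step 3: there is a real zero.} If $M(\sigma)=0$ with $\rho<\sigma<2\rho$, then (\ref{diff}) shows that $J_u(\sigma)$ does not depend on $u$. Put $\beta=\rho/\sigma>1/2$. By (\ref{J}),
\begin{equation}\label{pinch}
C^{-1}u^\beta\le f(u)\le Cu^\beta\qquad(f\in\F,\ u>0).
\end{equation}
In particular $\beta_*=\beta^*=\beta$.

Put $A(v)=\log\Phi_T(e^{-v})+\beta v$. This function is Lipschitz, and (\ref{pinch}) gives $\limsup_{v\to\infty}|A(v+w)-A(v)|\le\log C$, locally uniformly in $w$. Choose $v_j\uparrow\infty$ with $v_{j+1}-v_j\to\infty$ so slowly that $|A-A(v_j)|\le1+\log C$ on $[v_j,v_{j+1}]$. The piecewise linear interpolant of $A$ at the points $v_j$ stays within a bounded distance of $A$, and its slope tends to $0$. Hence $\Phi_T(1/t)\asymp t^{-\beta}\ell_1(t)$ with $\ell_1$ slowly varying. Theorem 2 now gives (\ref{rigid}).

\emph{Step 4: there is no other zero on the line.} Put $D(y)=\kappa y^{-\rho}-L(y)$, so that $|D(y)|\le Cy^{-\rho}$. By (\ref{hc}), $N(k,u)=\int_0^\infty e^{-ut}D(kc(t))dt$. Let $K(y)=N(y,u)-N(y,v)$. Then $|K(y)|\le C\min(y^{-\rho},y^{-2\rho})$, and the Mellin transform of $K$ is $-MW_{u,v}$. Fubini's theorem and (\ref{N}) give, for $w>0$,
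\begin{align*}
\Big|\int_0^\infty e^{-wt}K(kc(t))dt\Big|&=\Big|\int_0^\infty(e^{-ut}-e^{-vt})N(kc(t),w)dt\Big|\\
&\le\frac{f(w)^2}{w\,\kappa^2k^{2\rho}}\int_0^\infty|e^{-ut}-e^{-vt}|h(t)^2dt .
\end{align*}
By (\ref{pinch}), $h(t)\le Ct^{-\beta}$ and $f(w)^2/w\le Cw^{2\beta-1}$. So the right side is finite and tends to $0$ with $w$. Also $K(kc(t))$ is integrable in $t$, because $1/2<\beta<1$. Writing $m$ for the image of Lebesgue measure under $c$, we obtain
\[
\int_0^\infty K(ky)\,m(dy)=0\quad(k>0),\qquad m(0,y]\le Cy^\sigma .
\]

In the variable $\log y$, the measure $y^{-\sigma}m(dy)$ has bounded mass on unit intervals. It is annihilated by convolution with the exponentially decaying kernels $y^\sigma K(y)$, after a reflection. As $u,v$ vary, the Fourier transforms of these kernels have no common zero other than $0$. Wiener's theorem [14, Theorem 9.3] states that the Fourier transform of a bounded function annihilated by a family of integrable kernels is supported in the common zeros of their transforms. Apply it to the convolution of our measure with any test function. That convolution is then a bounded polynomial, hence a constant. So $m(0,y]=Cy^\sigma$.

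It follows that $c(t)=c(1)t^{1/\sigma}$ and $f(u)=u^\beta$ for every triple. Thus $b$, $\Phi_T$ and $\omega$ are regularly varying, and (\ref{joint}) follows from (\ref{MW}) and (\ref{RL}).
\end{proof}

If $\E T^p<\infty$ for some $p>1/2$, then $\beta^*>1/2$. Theorems 2 and 3 then show that $\log b(t)/\log t$ converges. By Theorem 1(i), the constant $1/2$ cannot be lowered. By Theorem 1(ii), the condition on non-real zeros cannot be omitted for any $\beta\in(1/2,1)$. For the limit law of [4] that condition holds.

\begin{corollary}
Suppose that a directed walk satisfies (\ref{lim}), where $Y$ is Beta$(\beta,1-\beta)$ and $1/2<\beta<1$. Then $\omega$ and $b$ are regularly varying with indices $-\beta$ and $1$. The limit in (\ref{joint}) is $(u+k)^\beta$, the symbol of $(\partial_t+\partial_x)^\beta$.
\end{corollary}

\begin{proof}
Suppose first that $\beta_*=0$. Then some $f\in\F$ has $f(2)=1$, and so is constant. Take $k_n=1/b(1/s_n)$ along the corresponding sequence. Since $|\Phi(k,s)-\Phi(k,s')|\le|\Phi_T(s)-\Phi_T(s')|$, a subsequence of $\Phi(kk_n,us_n)/\Phi_T(s_n)$ converges to a Bernstein function $H(k)$ which does not depend on $u$. By (\ref{MW}), $L=1/H$. Since $\log H$ is also a Bernstein function, $Y$ is infinitely divisible. This is impossible for a bounded nondegenerate variable. So $\beta_*>0$, and Theorem 2(i) excludes $\beta^*=1$.

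Now $L(y)\sim y^{-\beta}/\Gamma(1-\beta)$, so $\rho=\beta$. Also $M(z)=\Gamma(z)\Gamma(\beta-z)/(\Gamma(\beta)\Gamma(1-z))$, whose only zero in the strip is $\sigma=1$. Theorem 3 applies, and $\int_0^\infty e^{-ut}L(kt)dt=u^{\beta-1}(u+k)^{-\beta}$.
\end{proof}

\section*{5. Conclusions}

We have studied limit distributions of directed CTRWs with an arbitrary coupling and an arbitrary normalization. Whenever the upper index of the waiting time is positive, a limit distribution forces regular variation of $\Phi_X$, but it need not force regular variation of the waiting time. If the upper index lies strictly between $1/2$ and $1$, the exponents are read off from the singularity and the real zero of the Mellin transform of the limit. The waiting time tail is then regularly varying up to a bounded factor, which can be log-periodic. Below $1/2$ a walk can have a limit distribution with no exponent at all. The walks constructed here are governed by the coupled equation (\ref{evol}).

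Some cases remain open. We have not decided whether $\beta^*=1/2$ forces $\beta_*=1/2$, nor which pairs $\beta_*<\beta^*<1/2$ occur. Theorems 2 and 3 do not cover $\beta^*=0$.

\section*{References}
\begin{enumerate}\small
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item E. W. Montroll and G. H. Weiss, Random walks on lattices II, J. Math. Phys. 6 (1965) 167--181.
\item R. Metzler and J. Klafter, The random walk's guide to anomalous diffusion: a fractional dynamics approach, Phys. Rep. 339 (2000) 1--77.
\item V. Zaburdaev, S. Denisov and J. Klafter, L\'evy walks, Rev. Mod. Phys. 87 (2015) 483--530.
\item L. Shi, Z. Yu, Z. Mao and A. Xiao, A directed continuous time random walk model with jump length depending on waiting time, arXiv preprint, February 2014.
\item N. H. Bingham, C. M. Goldie and J. L. Teugels, Regular Variation, Cambridge University Press, 1989.
\item P. Becker-Kern, M. M. Meerschaert and H.-P. Scheffler, Limit theorems for coupled continuous time random walks, Ann. Probab. 32 (2004) 730--756; correction, 40 (2012) 890--891.
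\item P. Straka and B. I. Henry, Lagging and leading coupled continuous time random walks, renewal times and their joint limits, Stochastic Process. Appl. 121 (2011) 324--336.
\item A. Jurlewicz, P. Kern, M. M. Meerschaert and H.-P. Scheffler, Fractional governing equations for coupled random walks, Comput. Math. Appl. 64 (2012) 3021--3036.
\item I. Bio\v{c}i\'c and B. Toaldo, Modelling anomalous diffusion: the role of CTRWs and non-local dynamics, arXiv:2607.27150.
\item D. A. Darling and M. Kac, On occupation times for Markoff processes, Trans. Amer. Math. Soc. 84 (1957) 444--458.
\item P. Kevei, The Dynkin--Lamperti problem, arXiv:2611.37249.
\item P. Kevei and D. Terhesiu, Darling--Kac theorem for renewal shifts in the absence of regular variation, arXiv:1803.10700.
\item D. V. Widder, The Laplace Transform, Princeton University Press, 1941.
\item W. Rudin, Functional Analysis, 2nd ed., McGraw-Hill, 1991.
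\end{enumerate}

\end{document}
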